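\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}[theo]{Remark}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}

\begin{document}

\title{Ergodicity and consistency of metadynamics\\ with Gaussian hills}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The original metadynamics algorithm pushes a diffusion away from its past with Gaussian hills of constant height, and estimates the free energy from the time average of the bias. Even in the adiabatic case, its consistency has been proved only for hills with finitely many Fourier modes and free energies made of the same modes. For infinitely many modes, uniqueness of the invariant distribution and ergodicity were left open by Bena\"im, Ciotir and Gauthier, and by Jourdain, Leli\`evre and Zitt.

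We prove uniqueness and ergodicity on tori of any dimension. For Gaussian hills of any height and width, and for every smooth free energy, we also prove that the estimator converges almost surely, with all its derivatives, to the exact free energy. The error decays faster than every power of $1/\log t$, and nothing better holds for the class of smooth free energies.

The proof treats the high frequencies of the bias as the slow variables of a self-interacting diffusion. It combines the ODE method and a contraction on an attracting set with a comparison to the stationary process.
\end{abstract}

\section{Introduction}

Let $F$ be a smooth real function with mean zero on the flat torus $\T^m=(\R/2\pi\Z)^m$. The probability distribution with density proportional to $e^{-F}$ is sampled by the overdamped Langevin dynamics
\[
dZ^0_t=-\nabla F(Z^0_t)dt+\sqrt2\,dW_t,
\]
where $W$ is a standard Brownian motion in $\R^m$. In molecular dynamics, $z\in\T^m$ lists a few slow degrees of freedom, such as dihedral angles, and $F$ is their free energy. The assumption that these variables obey a closed equation is known as the adiabatic hypothesis. The temperature has been set to one by rescaling time and energy.

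When $F$ has deep wells, the process $Z^0$ rarely moves between them, and its histogram says little about $F$. Metadynamics, introduced by Laio and Parrinello~\cite{LP02}, is one of the most widely used remedies. A hill $K$ is continually added to the potential at the current position:
\begin{equation}\label{eq:meta}
dZ_t=-\nabla(F+B_t)(Z_t)dt+\sqrt2\,dW_t,\qquad B_t=\int_0^tK(\cdot-Z_s)ds .
\end{equation}
In practice $K$ is a periodized Gaussian. We subtract its mean, which has no effect on $Z$.

The bias $B_t$ is meant to fill the wells, so that $F+B_t$ becomes roughly flat. As the hills keep the same height, $B_t$ fluctuates forever, and the free energy is estimated by averaging. The algorithm is consistent if
\begin{equation}\label{eq:question}
\frac1t\int_0^tB_s\,ds\underset{t\to\infty}{\longrightarrow}-F .
\end{equation}
The usual argument for~\eqref{eq:question}, due to Bussi, Laio and Parrinello~\cite{BLP06}, rests on a stationary regime in which $F+B_t$ is a centered Gaussian field.

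It is not clear that this regime is ever approached. The state $(Z_t,F+B_t)$ is infinite-dimensional, the noise is finite-dimensional, and the equation for $B_t$ has no damping term. Moreover, with Gaussian hills, both $B_t$ and the stationary field are real analytic. If $F$ is not, the process stays forever in a set of stationary measure zero.

Our approach comes from the analysis of the Adaptive Biasing Force method by Bena\"im, Br\'ehier and Monmarch\'e~\cite{BBM20}. There the bias evolves at speed $1/t$, and a Poisson equation compares it with a limiting flow. A uniform estimate and an attracting set then reduce the problem to a region where the feedback in Duhamel's formula is a contraction. The system~\eqref{eq:meta} does not slow down with time. It does slow down with frequency, since each Fourier mode of $B_t$ moves at a speed given by the corresponding coefficient of $K$. We apply the scheme of~\cite{BBM20} to the high frequencies, and the small parameter of the contraction is the inverse of a frequency cutoff.

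Section~\ref{sec:algo} sets up the process, states Theorems~\ref{theo:unique} and~\ref{theo:main}, and compares them with earlier work. Well-posedness and uniqueness of the invariant distribution are proved in Section~\ref{sec:unique}. Section~\ref{sec:flow} identifies the limiting flow and estimates the averaging errors. Section~\ref{sec:main} contains the uniform estimate, the attracting set and the contraction, from which~\eqref{eq:question} follows.

\section{The metadynamics algorithm}\label{sec:algo}

\subsection{Construction}

Let $e_k(z)=e^{ik\cdot z}$. Fourier coefficients are indexed by $k\in\Z^m\setminus\{0\}$. For a real function $\phi=\sum_k\phi_ke_k$ with mean zero, set
\[
\|\phi\|_r=\sum_k|k|^r|\phi_k|,\qquad E=\{\phi:\|\phi\|_2<\infty\}.
\]
Write $K=\sum_ka_ke_k$ and $\Phi_t=F+B_t$. In terms of $X_t=(Z_t,\Phi_t)$, the algorithm reads
\begin{equation}\label{eq:X}
\begin{cases}
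dZ_t=-\nabla\Phi_t(Z_t)dt+\sqrt2\,dW_t,\\
d\Phi_{t,k}=a_ke_{-k}(Z_t)dt .
\end{cases}
\end{equation}
The free energy enters only through the initial condition $\Phi_0=F$.

Let $\gamma$ be the law of the centered, translation invariant, real Gaussian field with
\[
\int|\phi_k|^2d\gamma=v_k:=\frac{a_k}{|k|^2}.
\]
Its Cameron--Martin space $H$ has the norm $|h|_H^2=\sum_k|h_k|^2/v_k$. Finally, let $\mu=dz\otimes\gamma$, where $dz$ is the uniform distribution on $\T^m$.

\subsection{Well-posedness of the system~\eqref{eq:X}}

\begin{hyp}\label{ass:K}
One has $a_k=a_{-k}>0$ for all $k\ne0$, and $\sum_k|k|\sqrt{a_k}<\infty$.
\end{hyp}

This implies that $K\in E\cap H$, that $H$ embeds continuously in $E$, and that $\gamma(E)=1$. The main example is that of \emph{Gaussian hills},
\begin{equation}\label{eq:gauss}
a_k=\omega\,e^{-\sigma^2|k|^2/2},
\end{equation}
where $\omega>0$ sets the height and $\sigma>0$ is the width.

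\begin{propo}\label{propo:wellposed}
Under Assumption~\ref{ass:K}, the system~\eqref{eq:X} has a unique global solution for each initial condition in $\T^m\times E$. It defines a strong Markov process with continuous paths, for which $\mu$ is invariant.
\end{propo}

On the circle, a result of this kind is due to~\cite{BCG15}. We give a proof in Section~\ref{sec:wellposed} because its approximation scheme is needed again.

\subsection{Main results and discussion}

\begin{theo}\label{theo:unique}
Under Assumption~\ref{ass:K}, $\mu$ is the only invariant probability distribution of~\eqref{eq:X} on $\T^m\times E$. In particular, it is ergodic.
\end{theo}

Birkhoff's theorem then applies to $\mu$-almost every initial condition. This says nothing about a given free energy $F$, which is the subject of the second result.

\begin{theo}\label{theo:main}
Consider Gaussian hills~\eqref{eq:gauss}, with arbitrary $m\ge1$, $\omega>0$ and $\sigma>0$. Let $F\in\mathcal C^\infty(\T^m)$ have mean zero, and let $Z_0\in\T^m$. Almost surely, for all integers $r,A\ge0$, as $t\to\infty$,
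\begin{align}
\|\nabla B_t\|_{\mathcal C^0}&=O\bigl((\log t)^m\bigr),\label{eq:main1}\\
\Bigl\|F+\frac1t\int_0^tB_s\,ds\Bigr\|_{\mathcal C^r}&=O\bigl((\log t)^{-A}\bigr),\label{eq:main2}\\
\frac1t\int_0^t\delta_{(Z_s,F+B_s)}\,ds&\longrightarrow\mu,\label{eq:main3}
\end{align}
where~\eqref{eq:main3} is weak convergence of probability distributions on $\T^m\times\mathcal C^r(\T^m)$.
\end{theo}

Thus neither the height nor the width of the hills leaves a systematic error. The histogram of $Z$ becomes flat, and the fluctuations of the bias around $-F$ have a limiting distribution which does not depend on $F$.

\begin{rem}
The rate in~\eqref{eq:main2} is optimal for the class $\mathcal C^\infty$. Since $|B_{s,k}|\le a_ks$, the error at time $t$ is at least $|F_k|-a_kt$ for every $k$. Let $\eta(t)>0$ decay faster than every power of $1/\log t$, and let $t_j=e^{\sigma^2j^2/4}$. The function $F$ whose only nonzero coefficients are $F_{\pm(j,0,\dots,0)}=\eta(t_j)+\omega/t_j$ is smooth, and its error at time $t_j$ is at least $\eta(t_j)$.
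\end{rem}

\begin{rem}
Theorem~\ref{theo:main} is about time averages, and we do not prove convergence of the law of $X_t$ itself. The adiabatic hypothesis cannot be dropped, since without it the estimator is in general biased~\cite{JLZ21}.
\end{rem}

The Gaussian stationary regime was found in~\cite{BLP06}, and by Tarr\`es, T\'oth and Valk\'o~\cite{TTV12} for the self-repelling Brownian polymer on the line. When only finitely many $a_k$ are nonzero, Bena\"im and Gauthier~\cite{BG17} proved exponential ergodicity of the resulting finite-dimensional diffusion, on any compact manifold. Jourdain, Leli\`evre and Zitt~\cite{JLZ21} deduced~\eqref{eq:question} when $K$ is a trigonometric polynomial and $F$ has no modes other than those of $K$. They also treated a model on a finite segment of $\Z$.

The infinite-dimensional process was constructed on the circle by Bena\"im, Ciotir and Gauthier~\cite{BCG15}, who proved that $\mu$ is invariant. Uniqueness and ergodicity are discussed in~\cite[Section~7]{BCG15} and recorded as unresolved in~\cite{JLZ21}. The setting there is $\sum_k(1+k^2)^5a_k^2<\infty$, with potentials such that $\sum_k|\phi_k|^2/a_k<\infty$. In that case Assumption~\ref{ass:K} holds and these potentials belong to $E$, so Theorem~\ref{theo:unique} answers both questions.

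For Gaussian hills, Badanin and Rogacheva~\cite{BR26b} (see also~\cite{BR26a}) recently proved that the free energy is recovered in the periodic case. Their result concerns the deterministic equation obtained when $Z$ is assumed to be instantaneously at equilibrium. Well-tempered variants, in which the height of the hills tends to zero, are studied by stochastic approximation in~\cite{DPV14,FJLS18}. Theorem~\ref{theo:main} uses neither of these separations of time scales.

Besides the scheme of~\cite{BBM20}, which builds on the ODE method of~\cite{BLR02}, the proofs borrow three classical devices. The first is a Feynman--Kac bound through the symmetric part of the generator, followed by a change of measure, as in hydrodynamic limits~\cite{KL99}. The second is the balance between Cameron--Martin norm, approximation error and small ball probability, as in~\cite{VZ08}. The third is the use of perturbed test functions~\cite{PSV77}.

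\subsection{Notation}

Constants $C,c>0$ may depend on $m$, on $K$ and on exponents which have been fixed. In Section~\ref{sec:main} they may also depend on $F$. They never depend on the large parameters $L$ and $N$, or on a frequency $k$. The parts of $\phi$ with frequencies $|k|\le N$ and $|k|>N$ are denoted by $\phi^{\le N}$ and $\phi^{>N}$.

For a complex function $g$ on $\T^m\times E$ and a time interval $I$, write
\[
\Pi g(\phi)=\int g(z,\phi)dz,\quad g^\circ=g-\Pi g,\quad |g|_\infty(\phi)=\sup_z|g(z,\phi)|,\quad\int_Ig=\int_Ig(X_s)ds .
\]
We call $g$ \emph{centered} if it is continuous and $\Pi g=0$. A \emph{cylindrical} function is a smooth function of $z$ and of finitely many $\phi_k$. For such a function, It\^o's formula reads $df(X_t)=\LL f(X_t)dt+\sqrt2\,\nabla_zf(X_t)\cdot dW_t$, with
\[
\LL f=\Delta_zf-\nabla\phi(z)\cdot\nabla_zf+\sum_ka_ke_{-k}(z)\partial_kf .
\]
Here $\partial_k$ is the Wirtinger derivative in $\phi_k$, for which $\phi_k$ and $\phi_{-k}$ count as independent variables. We often use the identity $\Pi(\nabla\phi\cdot\nabla e_{-k})=|k|^2\phi_k$.

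If $M$ is a real continuous local martingale and $\lambda\ge1$, then with probability at least $1-e^{-\lambda^2}$,
\begin{equation}\label{eq:mart}
|M_t-M_s|\le C\lambda\bigl(1+\langle M\rangle_t-\langle M\rangle_s\bigr)^{1/2}\quad\text{for all $s\le t$ with }\langle M\rangle_t\le e^{\lambda^2}.
\end{equation}
Indeed, $M$ is a time-changed Brownian motion, whose oscillations over the $O(e^{2\lambda^2})$ relevant intervals with integer endpoints are controlled by a union bound.

\section{Proofs of Proposition~\ref{propo:wellposed} and Theorem~\ref{theo:unique}}\label{sec:unique}

Only Assumption~\ref{ass:K} is used in this section.

\subsection{Well-posedness}\label{sec:wellposed}

\begin{proof}[Proof of Proposition~\ref{propo:wellposed}]
For the initial condition $(z,\phi)$, the system is equivalent to
\[
Z_t=z+\sqrt2\,W_t-\int_0^t\nabla\phi(Z_s)ds-\int_0^t\int_0^s\nabla K(Z_s-Z_u)du\,ds .
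\]
The functions $\nabla\phi$ and $\nabla K$ are bounded and Lipschitz. Picard iteration and Gronwall's lemma give, for each continuous path $W$, a unique solution which depends continuously on $(z,\phi,K)\in\T^m\times E\times E$. Hence $X$ is a Feller process with continuous paths, and it is strong Markov.

Let $\vartheta_t$ be the flow of the vector field
\[
\dot z=-\nabla\phi^{\le N}(z),\qquad\dot\phi_k=a_ke_{-k}(z)\mathbf 1_{|k|\le N}.
\]
Its divergence is $-\Delta\phi^{\le N}(z)$, which is also the derivative of $\frac12|\phi^{\le N}|_H^2$ along the flow. Therefore $\vartheta_t$ preserves $\mu$. Consider the splitting scheme with step $\eta$: on $[j\eta,(j+1)\eta)$ the position moves by $\sqrt2\,dW$ and $\phi$ is frozen, and at time $(j+1)\eta$ the map $\vartheta_\eta$ is applied. Both operations preserve $\mu$. By Gronwall's lemma, the scheme converges to $X$, pathwise and locally uniformly in time, when $\eta\to0$ and then $N\to\infty$. Thus $\mu$ is invariant.
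\end{proof}

\subsection{Auxiliary estimates}

The first lemma concerns the stationary process. The second transfers stationary estimates to any initial condition.

\begin{lemma}\label{lem:FK}
If $g$ is real and centered, then $\E_\mu\exp\int_I\bigl(g-|g|_\infty^2\bigr)\le1$ for every bounded interval $I$.
\end{lemma}

\begin{proof}
By stationarity, take $I=[0,t]$. Fix $\phi$ and a smooth real function $f$ on $\T^m$ with mean $\bar f$. The Poincar\'e inequality gives
\[
\int gf^2dz=\int g\,(f-\bar f)(f+\bar f)dz\le2|g|_\infty\|\nabla f\|_{L^2}\|f\|_{L^2}\le\|\nabla f\|_{L^2}^2+|g|_\infty^2\|f\|_{L^2}^2 .
\]
Hence $Q=\exp\bigl(\eta(\Delta_z+g-|g|_\infty^2)\bigr)$, which acts at fixed $\phi$, is a contraction of $L^2(\mu)$. Composition with $\vartheta_\eta$ is an isometry $\Theta$ of the same space. For the splitting scheme with $\eta=t/j$, the Feynman--Kac formula shows that the expectation equals $\langle1,(Q\Theta)^j1\rangle_{L^2(\mu)}\le1$. Fatou's lemma gives the bound for $X$.
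\end{proof}

For $\delta\in(0,1]$, let $\beta(\delta)=\log(1/\delta)-\log\gamma(\|\psi\|_2\le\delta)$. This is finite, since a centered Gaussian measure on a separable Banach space charges every ball around $0$.

\begin{lemma}\label{lem:transfer}
Let $X_0=(z,h+R)$ with $h\in H$ and $R\in E$. Let $t\ge1$ and $\delta\in(0,1]$, and let $\mathcal B$ be a Borel set of paths on $[0,t]$. There is a process $(\tilde Z,\Psi)$ such that $\tilde Z_s=Z_s$ for $s\ge1$, $\|\Psi_s+R-\Phi_s\|_1\le C\delta$ for $s\ge0$, and
\[
\PP\bigl((\tilde Z,\Psi)\in\mathcal B\bigr)\le\exp\Bigl(C\bigl(1+|h|_H^2+\beta(\delta)+t(\|R\|_1+\delta)^2\bigr)\Bigr)\,\PP_\mu(X\in\mathcal B)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal O=\{(z',\psi):|z'-z|\le\delta,\ \|\psi-h\|_2\le\delta\}$. The Cameron--Martin formula, the symmetry of the ball and Jensen's inequality give
\[
\gamma(\|\psi-h\|_2\le\delta)\ge e^{-|h|_H^2/2}\gamma(\|\psi\|_2\le\delta).
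\]
Hence $-\log\mu(\mathcal O)\le C(1+|h|_H^2+\beta(\delta))$. Choose $(z',\psi)\in\mathcal O$ such that $\PP_{z',\psi}(X\in\mathcal B)\le\PP_\mu(X\in\mathcal B)/\mu(\mathcal O)$, and define
\[
\tilde Z_s=Z_s+(1-s)^+(z'-z),\qquad\Psi_s=\psi+\int_0^sK(\cdot-\tilde Z_u)du .
\]
The map $y\mapsto K(\cdot-y)$ is Lipschitz for $\|\cdot\|_1$, which gives the bound on $\Psi_s+R-\Phi_s$. For $s\le1$ one also has $\|\Psi_s\|_2\le C(1+|h|_H)$. Therefore
\[
d\tilde Z_s=\bigl(-\nabla\Psi_s(\tilde Z_s)+\xi_s\bigr)ds+\sqrt2\,dW_s,\qquad|\xi_s|\le\bar\xi_s:=\|R\|_1+C\delta+C(1+|h|_H)\mathbf 1_{s\le1},
\]
with $\xi$ adapted. By Girsanov's theorem, there is an equivalent probability $\mathbb Q$ under which $(\tilde Z,\Psi)$ solves~\eqref{eq:X} on $[0,t]$ from $(z',\psi)$. It satisfies $\E_{\mathbb Q}(d\PP/d\mathbb Q)^2\le\exp\bigl(\frac12\int_0^t\bar\xi_s^2ds\bigr)$. The Cauchy--Schwarz inequality ends the proof.
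\end{proof}

\subsection{Uniqueness of the invariant distribution}

\begin{proof}[Proof of Theorem~\ref{theo:unique}]
Let $g$ be real, centered, bounded by $1$ and $1$-Lipschitz in $\phi$ for $\|\cdot\|_1$. Fix an initial condition $(z,\phi)$ and $\eta>0$. Take $h=\phi^{\le N}$, which belongs to $H$ because all the $a_k$ are positive, and $R=\phi^{>N}$. Lemma~\ref{lem:FK}, applied to $\pm\frac\eta2g(\cdot,\cdot+R)$, gives
\[
\PP_\mu\Bigl(\Bigl|\int_0^tg(Z_s,\Phi_s+R)ds\Bigr|>\eta t\Bigr)\le2e^{-\eta^2t/4}.
\]
By Lemma~\ref{lem:transfer},
\[
\PP_{z,\phi}\Bigl(\Bigl|\int_0^tg(X_s)ds\Bigr|>(\eta+C\delta)t+2\Bigr)\le C_{h,\delta}\exp\bigl(Ct(\|R\|_1+\delta)^2-\eta^2t/8\bigr).
\]
For $N$ large and $\delta$ small, the right-hand side tends to $0$ as $t\to\infty$. Thus the time average of $g$ tends to $0$ in probability, from every initial condition.

Let $\nu$ be an invariant probability distribution. We have shown that $\nu(g)=0$ for all such $g$. In particular $\nu(e_j\varphi)=0$ for $j\ne0$ and every bounded Lipschitz function $\varphi$ of finitely many coefficients. Hence $\nu=dz\otimes\nu'$ for some $\nu'$.

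Now let $\varphi$ be a smooth, compactly supported function of $\phi^{\le N}$, and let $f=e_{-k}\varphi$ with $|k|\le N$. Let $\chi=\chi_0(\|\phi\|_1/D)$, where $\chi_0:\R_+\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Along trajectories, $\chi$ is Lipschitz in time with constant $C/D$. Moreover $\chi\LL f$ is bounded. It\^o's formula for $\chi f$ and stationarity give $|\nu(\chi\LL f)|\le C_\varphi/D$. The function
\[
\Pi\LL f=a_k\partial_{-k}\varphi-|k|^2\phi_k\varphi
\]
is bounded. Integrating first in $z$ and letting $D\to\infty$, we obtain $\nu'(v_k\partial_{-k}\varphi-\phi_k\varphi)=0$. This says that the law of $\phi^{\le N}$ under $\nu'$, multiplied by $\exp(\frac12|\phi^{\le N}|_H^2)$, has zero gradient in the sense of distributions. So $\nu'$ and $\gamma$ have the same finite-dimensional marginals, and $\nu=\mu$. Being the only invariant distribution, $\mu$ is extremal, hence ergodic.
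\end{proof}

\section{The limiting flow}\label{sec:flow}

From here on the hills are Gaussian. We first estimate the averages of centered functions over a time window. We then write two kinds of observables as $\LL U+g$ with $g$ centered. For polynomials in the low frequencies, this gives a quantitative ergodic theorem. For a high frequency $k$, it shows that $\Phi_{t,k}$ follows the flow
\begin{equation}\label{eq:flow}
\dot\phi_k=-c_ka_k\phi_k,\qquad c_k\in[1/2,2],
\end{equation}
up to an error which decays with $|k|$.

\subsection{Averaging over a time window}

For $\tau\ge2$, define
\[
\tau_k=\min(\tau,1/a_k),\qquad[\phi]_\tau=\sum_k|k|\sqrt{\tau_k}\,|\phi_k| .
\]
The square of this norm bounds the cost of Lemma~\ref{lem:transfer} over a time of order $\tau$. Indeed, if $h$ collects the modes of $\phi$ with $a_k\tau\ge1$ and $R=\phi-h$, then
\begin{equation}\label{eq:split}
|h|_H+\sqrt\tau\,\|R\|_1\le[\phi]_\tau .
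\end{equation}
Splitting the sum at $|k|=C\sqrt{\log\tau}$, one also finds
\begin{equation}\label{eq:count}
\sum_ka_k\tau_k\le\sum_k|k|\sqrt{a_k\tau_k}\le C(\log\tau)^{m+1}.
\end{equation}

Let $L$ be a large parameter and $b$ a fixed exponent. A centered function is \emph{admissible} if, on $\{\|\phi\|_1\le L^2\}$, it is bounded by $L^b$ and $L^b$-Lipschitz in $\phi$ for $\|\cdot\|_1$. In each application $b$ can be chosen independently of $L$, and its value plays no role.

\begin{propo}\label{propo:window}
There is $C_0=C_0(m,\omega,\sigma)$ such that the following holds for all $L\ge L_0(b)$. Let $2\le\tau\le L^b$, let $[\Phi_0]_\tau\le L$, and let $g$ be admissible. With probability at least $1-2e^{-L^2}$, for all $s\le2\tau$ the potential $\Phi_s$ belongs to
\[
\KK=\Bigl\{\phi:\ \sum_k|k|\bigl(|\phi_k|-C_0L\sqrt{a_k}\bigr)^+\le2L/\sqrt\tau\Bigr\},
\]
and for all intervals $I\subset[0,2\tau]$,
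\begin{equation}\label{eq:window}
\Bigl|\int_Ig\Bigr|\le C_0L\Bigl(1+\int_I|g|_\infty^2\Bigr)^{1/2}.
\end{equation}
\end{propo}

Note that $\|\phi\|_1\le CL$ on $\KK$.

\begin{proof}
We treat real $g$, with failure probability $e^{-L^2}$. We first check that
\[
\beta(\delta)\le C\bigl(1+\log(1/\delta)\bigr)^{1+m/2}.
\]
Under $\gamma$, by Markov's inequality, the modes with $|k|^2>C(1+\log(1/\delta))$ contribute at most $\delta/2$ to $\|\psi\|_2$ with probability at least $1/2$. Each remaining pair $\pm k$ satisfies $|\psi_k|\le c\delta|k|^{-m-3}$ with probability at least $c'\delta^2$. The claim follows by independence.

Take $\delta=\exp(-L^{1/m})$ and split $\Phi_0=h+R$ as in~\eqref{eq:split}. The prefactor in Lemma~\ref{lem:transfer}, with $t=2\tau$, is then at most $e^{C_1L^2}$, where $C_1$ does not depend on $b$. Let $\Lambda=4C_1+4$. Let $\mathcal B$ be the set of paths $(\tilde Z,\Psi)$ for which one of the following properties fails:
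\begin{itemize}
\item[(i)] $|\Psi_{s,k}|^2\le\Lambda L^2a_k$ for all $k$ and all integers $s\le2\tau$;
\item[(ii)] $\int_I\bigl(\theta g-\theta^2|g|_\infty^2\bigr)(\tilde Z_s,\Psi_s+R)ds\le\Lambda L^2$ for all $I\subset[0,2\tau]$ with integer endpoints and all $\theta=\pm2^{-j}L$ with integer $0\le j\le L$.
\end{itemize}
One has $\gamma(|\psi_k|^2>\Lambda L^2a_k)=e^{-\Lambda L^2|k|^2}$. With Lemma~\ref{lem:FK} and a union bound, this gives $\PP_\mu(X\in\mathcal B)\le e^{-\Lambda L^2/2}$ for large $L$. The process of Lemma~\ref{lem:transfer} thus satisfies (i) and (ii) with probability at least $1-e^{-L^2}$.

On that event $\Phi_s\in\KK$ for $s\le2\tau$, because $|\frac{d}{ds}\Psi_{s,k}|\le a_k$ and $\|R\|_1+C\delta\le2L/\sqrt\tau$. The integrand in (ii) is at most $1/4$, so (ii) extends to all intervals with $\Lambda L^2+1$ on the right. Given $I$, let $V=1+\int_I|g|^2_\infty(\Psi_s+R)ds\le4^L$, and choose $j$ with $4^j\le V<4^{j+1}$. Then
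\[
\Bigl|\int_Ig(\tilde Z_s,\Psi_s+R)ds\Bigr|\le|\theta|V+\frac{\Lambda L^2+1}{|\theta|}\le CL\sqrt V .
\]
If $I\subset[1,2\tau]$, replacing $(\tilde Z,\Psi+R)$ by $X$ changes both integrals by at most $C\tau L^{2b}\delta\le1$. If $I\subset[0,1]$, then~\eqref{eq:window} follows from the Cauchy--Schwarz inequality. Any interval splits into two such parts.
\end{proof}

\subsection{Low frequencies}

For a monomial $P=\phi_{l_1}\cdots\phi_{l_d}$, let $a_P=\min_ia_{l_i}$. Let $P^{(i)}$ and $P^{(ij)}$ be obtained by deleting the factor $i$, or the factors $i$ and $j$.

\begin{lemma}\label{lem:poisson}
For every monomial $P$ of degree $d\ge1$, there are a cylindrical function $w$ and an admissible function $g$, with $b=2d+1$, such that
\[
P-\gamma(P)=\LL w+g,\qquad a_P|w|+|\nabla_zw|+|g|\le C_d(1+\|\phi\|_1)^d .
\]
As a function of $z$, $w$ is a combination of $1,e_{-l_1},\dots,e_{-l_d}$.
\end{lemma}

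\begin{proof}
Let $\alpha=\sum_ia_{l_i}$ and $w_0=-\alpha^{-1}\bigl(P+\sum_iv_{l_i}e_{-l_i}P^{(i)}\bigr)$. The Laplacian of the sum cancels $\LL P=\sum_ia_{l_i}e_{-l_i}P^{(i)}$, so
\[
\LL w_0=\sum_i\frac{v_{l_i}}\alpha\Bigl(\nabla\phi\cdot\nabla e_{-l_i}\,P^{(i)}-\sum_{j\ne i}a_{l_j}e_{-l_i-l_j}P^{(ij)}\Bigr).
\]
Averaging in $z$ gives
\[
\Pi\LL w_0=P-Q,\qquad Q=\sum_i\frac{a_{l_i}}\alpha\sum_{j:\,l_j=-l_i}v_{l_i}P^{(ij)} .
\]
By Wick's formula, each inner sum has expectation $\gamma(P)$, so $\gamma(Q)=\gamma(P)$. Hence
\[
P-\gamma(P)=\LL w_0-(\LL w_0)^\circ+Q-\gamma(Q).
\]
Since $|l_i|v_{l_i}\le\alpha$, the functions $w_0$ and $(\LL w_0)^\circ$ have the required properties. The polynomial $Q$ is a combination, with bounded coefficients, of at most $d^2$ monomials of degree $d-2$. The result follows by induction, with $w=g=0$ for constants.
\end{proof}

\begin{cor}\label{cor:poly}
Let $L$, $\tau$ and $\Phi_0$ be as in Proposition~\ref{propo:window}, and let $P$ be a monomial of fixed degree $d\ge1$. For large $L$, with probability at least $1-4e^{-L^2}$,
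\begin{equation}\label{eq:poly}
\Bigl|\int_I\bigl(P-\gamma(P)\bigr)\Bigr|\le C_dL^{d+1}\bigl(a_P^{-1}+\sqrt{|I|}\bigr)\quad\text{for all intervals }I\subset[0,2\tau].
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition~\ref{propo:window} to $g$ and It\^o's formula to $w$. Bound the real and imaginary parts of the martingale by~\eqref{eq:mart} with $\lambda=L$, and use $\|\phi\|_1\le CL$ on $\KK$.
\end{proof}

\subsection{High frequencies}\label{sec:high}

Let $n=m+2$ and fix an integer $p\ge6n+6$. For large $L$, define $\kappa$, $N_1$, $N_2$ and $\tau$ by
\begin{equation}\label{eq:param}
\kappa=L^{-p}=e^{-\sigma^2N_1^2/2},\qquad N_2=4nN_1,\qquad\tau=\kappa^{-64n^2}.
\end{equation}
Both cutoffs are of order $\sqrt{\log L}$, and $|k|\le N_2$ is equivalent to $a_k\ge\omega\tau^{-1/4}$. Set
\[
S(\phi)=\bigl(1+\|\phi^{\le N_1}\|_1\bigr)^n .
\]

\begin{lemma}\label{lem:corrector}
Let $L$ be large and $N_2<|k|\le L$. There are $c_k\in[1/2,2]$, a cylindrical function $U_k$ and a centered function $G_k$ such that
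\begin{equation}\label{eq:corrector}
e_{-k}=-c_k\phi_k+\LL U_k+G_k .
\end{equation}
The function $|k|^nG_k$ is admissible, and on $\T^m\times\KK$,
\begin{equation}\label{eq:correctorbound}
|U_k|+|\nabla_zU_k|+|k|^n|G_k|\le CS .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate Poisson equation.} On functions of $(z,\phi^{\le N_1})$, one has
\[
\LL=\Delta_z+\mathcal A-\nabla\phi^{>N_1}\cdot\nabla_z,\qquad\mathcal A=-\nabla\phi^{\le N_1}\cdot\nabla_z+\sum_{|l|\le N_1}a_le_{-l}\partial_l .
\]
Define $r_0=e_{-k}$ and $r_{j+1}=-\mathcal A\Delta_z^{-1}r_j$ for $j<n$. For $P=\phi_{l_1}\cdots\phi_{l_d}$ and $q=l_1+\dots+l_d\ne k$,
\begin{equation}\label{eq:recursion}
-\mathcal A\Delta_z^{-1}(e_{q-k}P)=\sum_{|l|\le N_1}\frac{l\cdot(q-k)}{|q-k|^2}\,e_{q+l-k}\,\phi_lP+\sum_{i=1}^d\frac{a_{l_i}}{|q-k|^2}\,e_{q-l_i-k}\,P^{(i)} .
\end{equation}
By induction, $r_j$ is a real combination of terms $e_{q-k}P$, where $P$ has degree at most $j$ and $q$ is the sum of its indices. In particular $|q|\le nN_1\le|k|/4$, so the recursion is well defined.

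Each application of~\eqref{eq:recursion} brings a factor at most $2/|k|$, and either introduces an index or removes one. An index $l$ carries the weight $|l||\phi_l|$ if it survives, and $|l|a_l$ if it is later removed. There are at most $j!$ patterns of introductions and removals in $j$ steps. The sum of the moduli of the terms of $r_j$ is therefore at most
\begin{equation}\label{eq:rj}
C|k|^{-j}\bigl(1+\|\phi^{\le N_1}\|_1\bigr)^j .
\end{equation}
The function $u=\sum_{j<n}\Delta_z^{-1}r_j$ satisfies $|u|+|\nabla_zu|\le CS$ and $(\Delta_z+\mathcal A)u=e_{-k}-r_n$. Hence
\begin{equation}\label{eq:step1}
e_{-k}=\LL u+r_n+\nabla\phi^{>N_1}\cdot\nabla_zu .
\end{equation}

\emph{Step 2: the drift.} Write $\sum_{j<n}r_j=\sum_qe_{q-k}P_q$, where $q\in\Z^m$, $|q|\le nN_1$, and the $P_q$ are polynomials in $\phi^{\le N_1}$. Since $|k-q|\ge3N_1$, an integration by parts gives
\[
\Pi\bigl(\nabla\phi^{>N_1}\cdot\nabla_zu\bigr)=-\sum_q\phi_{k-q}P_q .
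\]
Translation invariance of $\gamma$ yields $\gamma(P_q)=0$ for $q\ne0$. The number $c_k=\gamma(P_0)$ is real, and $|c_k-1|\le C/|k|$ by~\eqref{eq:rj}. Applying Lemma~\ref{lem:poisson} to each monomial, write $P_q-\gamma(P_q)=\LL w_q+g_q$. Observe that
\[
\phi_{k-q}\LL w_q=\LL(\phi_{k-q}w_q)-a_{k-q}e_{q-k}w_q .
\]
The function $e_{q-k}w_q$ is centered, because the frequencies of $w_q$ in $z$ have length at most $N_1$. Substitution in~\eqref{eq:step1} gives~\eqref{eq:corrector}, with
\[
U_k=u-\sum_q\phi_{k-q}w_q,\qquad G_k=r_n+\bigl(\nabla\phi^{>N_1}\cdot\nabla_zu\bigr)^\circ+\sum_q\bigl(a_{k-q}e_{q-k}w_q-\phi_{k-q}g_q\bigr).
\]

\emph{Step 3: the bounds.} Taking all $|\phi_l|=1$ in~\eqref{eq:rj} shows that the moduli of all the coefficients of the $P_q$ add up to at most $CN_1^{n(m+1)}\le L$. Thus $|k|^nG_k$ is a polynomial of bounded degree in $\nabla\phi(z)$ and the $\phi_l$, whose coefficients add up in modulus to at most a power of $L$. It is therefore admissible. On $\KK$,
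\[
\|\phi^{>N_1}\|_1\le CL\kappa^{1/3},\qquad|\phi_{k-q}|\le CL\kappa^4,\qquad a_{k-q}\le C\kappa^9,
\]
while Lemma~\ref{lem:poisson} gives $\sum_q(\kappa|w_q|+|\nabla_zw_q|+|g_q|)\le CL^{n+1}$. Consequently
\[
|U_k-u|+|\nabla_z(U_k-u)|+|G_k-r_n|\le CL^{n+2}\kappa^{1/3}\le CL^{-n}\le C|k|^{-n}.
\]
Together with~\eqref{eq:rj}, this proves~\eqref{eq:correctorbound}.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Let $N$ be a large integer, let $L=N^m$, and let $\tau$ be given by~\eqref{eq:param}. We show that the process enters the set $\{[\phi]_\tau\le L/2\}$ before time $e^{N/2}$ (Proposition~\ref{propo:attract}). It then returns to $\{[\phi]_\tau\le L\}$ at intervals of at most $2\tau$, during a time $e^L$ (Proposition~\ref{propo:contract}). The estimates of Section~\ref{sec:flow} can be restarted at each return.

A deterministic quantity is called \emph{negligible} if it is $O(N^{-A})$ for every $A$. Since $\tau$ is a fixed power of $N$, multiplication by $\tau$ preserves this property.

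\subsection{Uniform estimate}

In this subsection and the next, $\Phi_0=F$ and $T=e^{N/2}$, and $\operatorname{av}(g)=T^{-1}\int_0^Tg(X_s)ds$. Set
\[
\epsilon=\max\bigl(T^{-1/8},[F]_T/\sqrt T\bigr).
\]
One has $[F]_T/\sqrt T\le T^{-1/4}\|F\|_1+\sum_{a_k<T^{-1/2}}|k||F_k|$, and the last sum only involves $|k|\ge c\sqrt N$. As $F$ is smooth, $\epsilon$ is negligible.

The mean square of the force felt by the particle obeys a bound whose leading term does not depend on $F$.

\begin{lemma}\label{lem:energy}
For large $N$, with probability at least $1-e^{-\epsilon^2T}$,
\[
\operatorname{av}\bigl(|\nabla\phi(z)|^2\bigr)\le\sum_ka_k+C\epsilon .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:split}, $F=h+R$ with $|h|_H^2\le\epsilon^2T$ and $\|R\|_1\le\epsilon$. The function $V_s=h+B_s$ belongs to $H$, and $\frac d{ds}\frac12|V_s|_H^2=-\Delta V_s(Z_s)$. Hence $\mathcal E_s=\frac12|V_s|_H^2+V_s(Z_s)$ satisfies
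\[
d\mathcal E_s=\Bigl(\sum_ka_k-|\nabla V_s|^2(Z_s)-\nabla R\cdot\nabla V_s(Z_s)\Bigr)ds+\sqrt2\,\nabla V_s(Z_s)\cdot dW_s .
\]
Since $\|V_s\|_{\mathcal C^0}\le C|V_s|_H$, one has $\mathcal E_T\ge-C$ and $\mathcal E_0\le C+\epsilon^2T$. Let $J=\int_0^T|\nabla V_s|^2(Z_s)ds$. By the exponential martingale inequality, the stochastic integral at time $T$ is at most $\epsilon J+\epsilon T$ with the stated probability. The integral of the term containing $R$ obeys the same bound. Therefore $(1-2\epsilon)J\le T(\sum_ka_k+C\epsilon)$. It remains to use $|\nabla\Phi_s-\nabla V_s|\le\epsilon$.
\end{proof}

\subsection{Attracting set}

The constant $\sum_ka_k$ is exactly the stationary mean of $|\nabla\phi(z)|^2$. We show that the low frequencies use up their share of it, which leaves little for the high ones.

\begin{propo}\label{propo:attract}
For large $N$, with probability at least $1-e^{-N}$, there is $s\le e^{N/2}$ such that $[\Phi_s]_\tau\le L/2$.
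\end{propo}

\begin{proof}
We use Proposition~\ref{propo:window} with $(T,\epsilon\sqrt T)$ in place of $(\tau,L)$, which is allowed since $\epsilon\sqrt T\ge T^{3/8}$. If $g^\circ$ is admissible, it gives
\begin{equation}\label{eq:replace}
|\operatorname{av}(g)-\operatorname{av}(\Pi g)|\le C\epsilon\Bigl(1+\sup_{s\le T}|g|_\infty(\Phi_s)\Bigr).
\end{equation}
We also use Lemma~\ref{lem:energy}, and~\eqref{eq:mart} with $\lambda=\epsilon\sqrt T$. These estimates are invoked $O(N^m)$ times, and each fails with probability at most $2e^{-T^{3/4}}$. We work on the event where all of them hold.

For $s\le T$,
\begin{equation}\label{eq:tail}
\|\Phi_s^{>N}\|_1\le\|F^{>N}\|_1+T\|K^{>N}\|_1,
\end{equation}
and the right-hand side is negligible. Let $Y=\|\nabla\phi^{\le N}\|_{L^2}$, so that $\|\phi^{\le N}\|_1\le CN^{m/2}Y$, and let $D=\epsilon^{-1/4}$. The function $g=|\nabla\phi^{\le N}(z)|^2/(D^2+Y^2)$ is bounded by $CN^m$, and $\operatorname{av}(g)\le CD^{-2}$ by Lemma~\ref{lem:energy} and~\eqref{eq:tail}. Since $\Pi g=Y^2/(D^2+Y^2)$, the estimate~\eqref{eq:replace} yields
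\begin{equation}\label{eq:fraction}
\operatorname{av}(\mathbf 1_{Y\ge D})\le CD^{-2}.
\end{equation}

Let $\chi=\chi_0(Y/D)$, with $\chi_0$ as in the proof of Theorem~\ref{theo:unique}. Consider $k$ with $a_k\tau\ge1$, which implies $|k|\le N$. Set
\[
f_k=\frac{|\phi_k|^2}{2a_k}+\frac{\operatorname{Re}(\phi_ke_k)}{|k|^2},\qquad\text{so that}\qquad\LL f_k=v_k-\frac{\nabla\phi\cdot\nabla\operatorname{Re}(\phi_ke_k)}{|k|^2}.
\]
Since $Y(\Phi_s)$ is Lipschitz in time with constant $C$, along the trajectory
\[
|\chi f_k|\le C\tau D^2,\qquad|f_k\dot\chi|\le C\tau D\,\mathbf 1_{Y\ge D},\qquad|\chi\nabla_zf_k|\le2D .
\]
It\^o's formula for $\chi f_k$, with~\eqref{eq:fraction} and~\eqref{eq:mart}, gives
\[
|\operatorname{av}(\chi\LL f_k)|\le C\bigl(\tau D^2/T+\tau/D+\epsilon D\bigr),
\]
which is negligible. For $g=\chi\LL f_k$ and for $g=\chi|\nabla\phi(z)|^2$, the right-hand side of~\eqref{eq:replace} is at most $C\epsilon N^mD^2$, which is negligible as well. Now $\Pi\LL f_k=v_k-|\phi_k|^2$ and $1-\operatorname{av}(\chi)\le CD^{-2}$. Using Lemma~\ref{lem:energy} again, we obtain, up to negligible errors uniform in $k$,
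\[
\operatorname{av}\bigl(\chi|k|^2|\phi_k|^2\bigr)=a_k\quad\text{if }a_k\tau\ge1,\qquad\operatorname{av}\Bigl(\chi\sum_k|k|^2|\phi_k|^2\Bigr)\le\sum_ka_k .
\]
Subtracting the equalities shows that the inequality remains true, up to a negligible error, when both sums are restricted to $a_k\tau<1$. By~\eqref{eq:count},
\[
\operatorname{av}\Bigl(\chi\sum_k|k|^2\tau_k|\phi_k|^2\Bigr)\le1+\sum_ka_k\tau_k\le C(\log N)^{m+1}.
\]
As $\operatorname{av}(\chi)\ge1/2$, there is $s\le T$ with $\sum_k|k|^2\tau_k|\Phi_{s,k}|^2\le C(\log N)^{m+1}$. The Cauchy--Schwarz inequality on $|k|\le N$ and~\eqref{eq:tail} then give
\[
[\Phi_s]_\tau\le CN^{m/2}(\log N)^{(m+1)/2}+1\le L/2 .\qedhere
\]
\end{proof}

\subsection{Contraction on the attracting set}

Proposition~\ref{propo:window} cannot simply be iterated, because its conclusion is weaker than its hypothesis. The flow~\eqref{eq:flow} removes this loss. We shall see that a potential of size $L$ feeds back on its high frequencies by only $CL/N_2$, however many windows have elapsed.

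Define stopping times by $T_0=0$ and
\[
T_{i+1}=\inf\bigl\{s\ge T_i+\tau:\ [\Phi_s^{\le N_2}]_\tau\le L/4\bigr\}\wedge(T_i+2\tau).
\]

\begin{propo}\label{propo:contract}
Let $L$ be large, and consider any initial condition with $[\Phi_0]_\tau\le L/2$. With probability at least $1-e^{-L}$, one has $[\Phi_{T_i}]_\tau\le L$ for every $i$ such that $T_i\le e^L$.
\end{propo}

\begin{proof}
\emph{Step 1: the good event.} By the Cauchy--Schwarz inequality, $S^2\le C\tilde S$, where
\[
\tilde S=\Bigl(1+\sum_{|l|\le N_1}|l|^{m+3}|\phi_l|^2\Bigr)^n .
\]
This polynomial satisfies $\gamma(\tilde S)\le C$, and its coefficients add up to at most $L$.

For each $i\le e^L$ with $[\Phi_{T_i}]_\tau\le L$, we require the following on $[T_i,T_i+2\tau]$:
\begin{itemize}
\item $\Phi_s$ stays in $\KK$;
\item \eqref{eq:window} holds for the functions $|k|^nG_k$, $N_2<|k|\le L$;
\item \eqref{eq:poly} holds for the monomials of $\tilde S$ and for $|\phi_k|^2$, $|k|\le N_2$.
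\end{itemize}
We also require~\eqref{eq:mart}, with $\lambda^2=2L$, for the real and imaginary parts of the martingales $\int_0^t\nabla_zU_k(X_s)\cdot dW_s$. By the strong Markov property, some requirement fails with probability at most $CL^m(e^{L-L^2}+e^{-2L})\le e^{-L}$.

On the good event we argue by induction. Assume that $[\Phi_{T_j}]_\tau\le L$ for $j\le i$ and that $T_{i+1}\le e^L$.

\emph{Step 2: low frequencies.} For $|k|\le N_2$, one has $v_k\ge\omega\tau^{-1/4}N_2^{-2}$. By~\eqref{eq:poly}, the average of $|\Phi_{s,k}|^2$ over $[T_i+\tau,T_i+2\tau]$ is at most $v_k+CL^3\tau^{-1/2}\le2v_k$. The average of $[\Phi_s^{\le N_2}]_\tau$ over this interval is then at most $CN_2^m<L/4$. Hence
\begin{equation}\label{eq:low}
[\Phi_{T_{i+1}}^{\le N_2}]_\tau\le L/4 .
\end{equation}
Next, if $I\subset[T_j,T_{j+1}]$ with $j\le i$, then~\eqref{eq:poly} gives
\[
\int_IS^2\le C|I|+CL^{2n+2}\bigl(\kappa^{-1}+\sqrt{|I|}\bigr).
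\]
Recall that $L^{4n+4}\le\kappa^{-1}$ and $\kappa^{-2}\le\tau^{1/4}$. A general interval splits into at most $2+|I|/\tau$ such pieces. Therefore
\begin{equation}\label{eq:moment}
\int_IS^2\le C\bigl(|I|+\tau^{1/4}\bigr)\quad\text{for all intervals }I\subset[0,T_{i+1}].
\end{equation}

\emph{Step 3: high frequencies.} Let $N_2<|k|\le L$ and $t\le T_{i+1}$. Inserting~\eqref{eq:corrector} in~\eqref{eq:X} gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
\Phi_{t,k}=e^{-c_ka_kt}\Phi_{0,k}+\int_0^ta_ke^{-c_ka_k(t-s)}\bigl(G_k+\LL U_k\bigr)(X_s)ds .
\end{equation}
For these modes $1/a_k\ge\tau_k\ge c\tau^{1/4}$. For intervals $I\subset[0,T_{i+1}]$, the bounds~\eqref{eq:window}, \eqref{eq:correctorbound} and~\eqref{eq:moment} give
\[
\Bigl|\int_IG_k\Bigr|\le CL|k|^{-n}\sqrt{\tau_k}\quad\text{if }|I|\le\tau_k .
\]
By~\eqref{eq:moment}, the martingales of Step~1 have brackets at most $e^{2L}$ at time $T_{i+1}$. It\^o's formula and~\eqref{eq:mart} thus give
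\[
\Bigl|\int_I\LL U_k\Bigr|\le CL^n+C\sqrt{L/a_k}\le C\sqrt{L/a_k}\quad\text{if }|I|\le1/a_k .
\]

Suppose that a function $x$ satisfies $|\int_Ix_sds|\le\Gamma$ whenever $|I|\le\ell$, where $\ell\le1/a_k$. Cutting $[0,t]$ into pieces of length at most $\ell$ and integrating by parts on each, one gets
\[
\Bigl|\int_0^ta_ke^{-c_ka_k(t-s)}x_sds\Bigr|\le2\Gamma a_k\sum_{j\ge0}e^{-ja_k\ell/2}\le C\Gamma/\ell .
\]
Applying this to both terms in~\eqref{eq:duhamel}, we find
\[
|\Phi_{t,k}|\le|\Phi_{0,k}|+\frac{CL}{|k|^n\sqrt{\tau_k}}+C\sqrt{La_k}.
\]
For $|k|>L$ we simply use $|\Phi_{t,k}|\le|\Phi_{0,k}|+a_ke^L$. Multiply by $|k|\sqrt{\tau_k}$ and sum over $|k|>N_2$. Since $n=m+2$, and by~\eqref{eq:count},
\[
[\Phi_t^{>N_2}]_\tau\le[\Phi_0]_\tau+\frac C{N_2}L+C\sqrt L(\log L)^{m+1}+1 .
\]
As $N_2\to\infty$, the right-hand side is at most $3L/4$ for large $L$. With~\eqref{eq:low}, this gives $[\Phi_{T_{i+1}}]_\tau\le L$ and completes the induction.
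\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix $p\ge6n+6$, a monomial $P$ of degree $d\ge0$, and $j\in\Z^m\setminus\{0\}$. For each large $N$, start the sequence $(T_i)$ at the first time $T_0$ when $[\Phi_s]_\tau\le L/2$. Combine Propositions~\ref{propo:attract} and~\ref{propo:contract} by the strong Markov property, and apply Proposition~\ref{propo:window} and Corollary~\ref{cor:poly} at each $T_i$. The failure probabilities are summable in $N$. By the Borel--Cantelli lemma, almost surely, for all large $N$, one has $T_0\le e^{N/2}$, and on each window $[T_i,T_{i+1}]$ with $T_i\le e^N$:
\begin{itemize}
\item $\Phi_s$ stays in $\KK$;
\item \eqref{eq:window} holds for $e_jP$;
\item \eqref{eq:poly} holds for $P$ (if $d\ge1$), and for $\phi_k$ and $|\phi_k|^2$ whenever $a_k\ge\tau^{-1/2}$.
\end{itemize}

Let $t\in[e^{N-1},e^N]$. The first property gives $\|\Phi_t\|_1\le CN^m$, which proves~\eqref{eq:main1}. In particular, $\sup_{s\le t}\|\Phi_s\|_1=O(N^m)$. The interval $[0,T_0]$ and the last incomplete window have total length at most $e^{N/2}+2\tau$. Their contribution to the averages below is thus exponentially small in $N$.

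If $a_k<\tau^{-1/2}$, then $|\phi_k|\le CL\tau^{-1/4}$ on $\KK$. For the other modes we sum~\eqref{eq:poly} over the windows. Uniformly in $k$, this gives
\[
\Bigl|\frac1t\int_0^t\Phi_{s,k}ds\Bigr|\le CL^3\tau^{-1/4},\qquad\frac1t\int_0^t|\Phi_{s,k}|^2ds\le v_k+CL^3\tau^{-1/4}.
\]
We use these bounds for $|k|\le N$. For $|k|>N$, the bound $|\Phi_{s,k}|\le|F_k|+a_ke^N$ gives a negligible contribution to every norm $\|\cdot\|_r$. Since $p$ is arbitrary, $\tau$ is an arbitrarily large power of $N$. This proves~\eqref{eq:main2}, and also
\[
\limsup_{t\to\infty}\frac1t\int_0^t\sum_k|k|^{2r}|\Phi_{s,k}|^2ds\le\sum_k|k|^{2r}v_k<\infty\quad\text{for every }r .
\]
By the compact Sobolev embeddings, the empirical measures in~\eqref{eq:main3} are tight on $\T^m\times\mathcal C^r(\T^m)$ for every $r$.

Finally, the averages of $P-\gamma(P)$ and of $e_jP$ over $[0,t]$ are $O(L^{d+1}\tau^{-1/2})$. They tend to $0$ if $p$ is large enough. There are countably many choices of $(p,P,j)$, so almost surely all the joint moments of the $e_j(z)$ and the $\phi_k$ converge to those of $\mu$. Convergence of the higher moments gives uniform integrability, so every limit point has the moments of $\mu$. A product of a uniform distribution and a Gaussian distribution is determined by these moments. Hence $\mu$ is the only limit point, which proves~\eqref{eq:main3}.
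\end{proof}

\end{document}
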